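\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\POM}{P\Omega}
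\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{RAESDC automorphic representations of $\GL_n(\A_\Q)$\\ without exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every almost simple symplectic or special orthogonal group in $n$ variables we construct infinitely many regular algebraic, essentially self-dual, cuspidal automorphic representations of $\GL_n(\A_\Q)$ whose residual Galois images contain $\Sp_n(\F_{\ell^s})$, respectively $\Omega^{(\pm)}_n(\F_{\ell^s})$, at every place above every prime $\ell$. We then show that, for every prime $\ell$, each of the simple groups $\PSp_{2m}(\F_{\ell^s})$, $\Omega_{2m+1}(\F_{\ell^s})$ ($m\geq1$) and $\POM^+_{4m}(\F_{\ell^s})$ ($m\geq2$) is a Galois group over $\Q$ for infinitely many $s$. The orthogonal ones also occur, for every $s$, for a set of primes $\ell$ of positive density.
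\end{abstract}

\section{Introduction}

A continuous representation of $G_\Q=\Gal(\ov\Q/\Q)$ over a finite field realizes its image, and its projective image, as Galois groups over $\Q$. A RAESDC (regular algebraic, essentially self-dual, cuspidal) automorphic representation of $\GL_n(\A_\Q)$ provides such a representation $\ov\rho_{\ell,\iota}$ for every prime $\ell$ and every $\iota:\ov\Q_\ell\cong\C$. It is symplectic or orthogonal, and the problem is to make its image as big as this allows. We call the image \emph{large} if it has a normal subgroup conjugate to $\Sp_n(\F_{\ell^s})$, respectively to $\Omega_n(\F_{\ell^s})$ or $\Omega^\pm_n(\F_{\ell^s})$, for some $s$.\footnote{For $n$ odd and $\ell=2$, the group $\Omega_n(\F_{2^s})$ acts through the semi-simplification of its natural module.} We call $\ell$ \emph{exceptional} if the image fails to be large for some $\iota$.

The good-dihedral primes of Khare and Wintenberger \cite{KW} force large image by a local condition. Khare, Larsen and Savin \cite{KLS1,KLS2} extended the idea to symplectic and odd orthogonal groups, for one prime $\ell$ fixed in advance. Arias-de-Reyna, Dieulefait, Shin and Wiese \cite{ADSW} obtained symplectic systems whose exceptional primes have density zero. Zenteno \cite[Theorem 6.4]{Ze1} considered systems of even dimension which are maximally induced of order $p$ at a suitable prime $q$. He showed that for $\ell\neq2,p,q$ their residual images lie in no maximal subgroup of geometric type. For $n\leq12$ he deduced large image for almost all $\ell$, and further orthogonal cases are considered in \cite{Ze2,Ze3}. As far as we know, automorphic systems with no exceptional prime at all had been constructed only for $\GL_2$ \cite{DW} and $\GSp_4$ \cite{DZ}.

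Our main result (Theorem \ref{main}) removes the restrictions both on the dimension and on the prime.
\begin{quote}
\emph{Let $G$ be $\Sp_n$ with $n\geq2$ even, or $\SO_n$ with $n\geq3$, $n\neq4$. There are infinitely many RAESDC automorphic representations of $\GL_n(\A_\Q)$, all of the same weight, whose compatible systems are of type $G$ and have no exceptional prime.}
\end{quote}
They can be taken to be ramified at just two primes, and also at $3$ if $G=\SO_n$ with $n\equiv2\bmod4$. The proof rests on a criterion (Theorem \ref{crit}) which plays the role of Zenteno's theorem. It excludes all the small subgroups, geometric or not. It needs no regularity hypothesis, and it applies at $\ell=2$ and at the ramified primes. In the even orthogonal case a new local condition is unavoidable: no orthogonal system satisfies the hypotheses of \cite[Theorem 6.4]{Ze1}, and the same problem affects \cite{Ze3} (see Remark \ref{otype}).

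In Theorem \ref{igp} we determine the image exactly, with the following consequence.
\begin{quote}
\emph{For every prime $\ell$, each of the simple groups $\PSp_n(\F_{\ell^s})$ ($n\geq2$ even), $\Omega_n(\F_{\ell^s})$ ($n\geq3$ odd) and $\POM_n^+(\F_{\ell^s})$ ($4\mid n$, $n\geq8$) is a Galois group over $\Q$ for infinitely many $s$. For every $s$, the last two are Galois groups over $\Q$ for all $\ell$ in a set of positive density.}
\end{quote}
For fixed odd $\ell$, the corrected version of \cite{KLS1} gives ``$\PSp_n$ or $\PGSp_n$'', and \cite{KLS2} separates $\Omega_n$ from $\SO_n$ only when $\ell\equiv3,5\bmod8$. The orthogonal groups with $s=1$ were treated by Zywina \cite{Zy}.

From \cite{KW,KLS1} we take the idea of choosing $q$ split in all small number fields, and from \cite{KLS1} the use of Poincar\'e series and of the work of Larsen and Pink \cite{LP}. Tame inertia weights were used to control ramification at $\ell$ in \cite{ADW}, and two ramified primes which cover for each other appear in \cite{DW,DZ}. We add three things. The inertia group at $q$ is generated by an element so generic that it behaves like a whole maximal torus, while Frobenius acts as a Coxeter element. A theorem of Caruso controls the ramification at $\ell$ even when $\ell$ is one of the ramified primes. Finally, the local conditions are globalized in a weight fixed \emph{before} $q$ is chosen, as the criterion requires. As in \cite{ADSW,Ze1}, the existence results use Arthur's classification \cite{Ar}; the criterion does not.

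\subsection*{Notation}
We write $\chi_\ell$ for the cyclotomic character, of Hodge--Tate weight $-1$, and $\ov\rho$ for the semi-simplified reduction of an $\ell$-adic representation $\rho$. For a prime $v$, possibly equal to $\ell$, $I_v$ is an inertia group and $\WD_v(\rho)$ is the Weil--Deligne representation of $\rho|_{G_{\Q_v}}$. The local Langlands correspondence for $\GL_n$ is denoted by $\rec$. Numbered references to papers listed with an arXiv identifier are to the arXiv versions.

\section{Preliminaries on classical groups}\label{sec:groups}

Throughout, $G$ is one of the following split groups over $\Z$:
\[
\SO_{2m+1}\ (m\geq1,\text{ type }B),\qquad \Sp_{2m}\ (m\geq1,\text{ type }C),\qquad \SO_{2m}\ (m\geq3,\text{ type }D).
\]
Let $n$ be the dimension of its natural module. Let $\widetilde G$ be the connected group of similitudes, namely $\mathbb G_m\times\SO_n$, $\GSp_n$ or $\GSO_n$. A point $(x_1,\dots,x_m)$ of the diagonal torus $T\subset G$ has eigenvalues $x_i^{\pm1}$, together with $1$ in type $B$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the corresponding basis of $X^*(T)=\Z^m$, and let $\Phi$ be the root system. The Weyl group $W$ consists of the signed permutations, with an even number of sign changes in type $D$. Its order divides $2^mm!$, which divides $n!$.

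Put $d=m$ in types $B$ and $C$, and $d=m-1$ in type $D$. We fix the Coxeter element $w\in W$ given by
\[
w(x_1,\dots,x_d)=(x_2,\dots,x_d,x_1^{-1}),\qquad\text{together with } x_m\mapsto x_m^{-1}\text{ in type }D.
\]
It fixes no non-zero character of $T$.

Given a prime $\ell$, let $\bG$ be the adjoint group of $G$ over $\ov\F_\ell$, and let $\bT$ be the image of $T$. We identify $\bG$ with its group of points, which is the image of $\widetilde G(\ov\F_\ell)$ in $\PGL_n(\ov\F_\ell)$. Instead of Aschbacher's classification we use the following result.

\begin{theo}[{\cite[Theorems 0.5 and 0.6]{LP}}]\label{lp}
There is a representation $U$ of the adjoint group of $G$ on a free $\Z$-module of finite rank with the following property. Let $\ell$ be any prime, and let $\Gamma\subset\bG$ be a finite subgroup such that every $\Gamma$-stable subspace of $U\otimes\ov\F_\ell$ is $\bG$-stable. Then $[\bG^F,\bG^F]\subseteq\Gamma\subseteq\bG^F$ for some Frobenius map $F$ of $\bG$.
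\end{theo}

Here a Frobenius map is an endomorphism some power of which is a standard Frobenius. We fix an integer $B_0\geq2$ which bounds the absolute values of the coordinates of all differences of two weights of $U$. It depends only on $G$.

\begin{lemm}\label{cox}
Let $H$ be a closed subgroup of $\bG$ containing $\bT$.
\begin{enumerate}
\item $H/H^0$ is a subquotient of $W$.
\item If $g\in H\setminus H^0$ is semisimple, then a lift of $g$ to $\GL_n$ has two eigenvalues whose quotient has order between $2$ and $n$.
\item If $H^0$ contains a representative of $w$, then $H=\bG$.
\end{enumerate}
\end{lemm}

\begin{proof}
i) The maximal tori of $H^0$ are conjugate, so $H=H^0N_H(\bT)$.

ii) By \cite[Theorem 7.5]{St}, $g$ normalizes a maximal torus of $H^0$. This is a maximal torus of $\bG$ which does not contain $g$. Hence $g$ permutes its $n$ weight lines non-trivially. On the span of a cycle of length $c>1$, the minimal polynomial of a lift of $g$ has the form $X^c-a$. It is separable because $g$ is semisimple, and the claim follows.

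iii) Let $\Psi\subseteq\Phi$ be the root system of the reductive quotient of $H^0$. Then $w$ lies in the subgroup $W(\Psi)\subseteq W$ generated by the reflections in $\Psi$. Join two indices $i,j$ if $\Psi$ contains a root $\pm\varepsilon_i\pm\varepsilon_j$. Every element of $W(\Psi)$ preserves each connected component of this graph, and in type $D$ it changes an even number of signs in each component. Applied to $w$, this shows that the graph is connected. After changing the signs of some $\varepsilon_i$ along a spanning tree, we may therefore assume that $\Psi$ contains all the $\varepsilon_i-\varepsilon_j$.

In type $D$ it contains a further root, since $w$ has no fixed vector. In types $B$ and $C$ it contains a multiple of some $\varepsilon_i$, since $w$ changes an odd number of signs. In all cases $W(\Psi)=W$ and $\Psi$ meets every $W$-orbit in $\Phi$. So $\Psi=\Phi$ and $\dim H=\dim\bG$.
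\end{proof}

Over a finite field $\F$ of odd order, $\Omega$ is the kernel of the spinor norm $\mathrm{sp}:\SO\to\F^\times/\F^{\times2}$. We will compute it by the formula of Zassenhaus \cite{Za}:
\begin{equation}\label{zass}
\mathrm{sp}(g)=\det\Big(\frac{1+g}2\Big)\qquad\text{if }\det(1+g)\neq0.
\end{equation}

\section{Polarized representations}

Let $\kappa\in\{0,\frac12\}$. Let $\pi$ be a self-dual cuspidal automorphic representation of $\GL_n(\A_\Q)$ whose infinitesimal character consists of $n$ distinct elements of $\kappa+\Z$; in this section $n\geq1$ is arbitrary. Then $\pi\otimes|\det|^{(n-1)/2-\kappa}$ is RAESDC. We denote its compatible system by $\rho_{\ell,\iota}(\pi):G_\Q\to\GL_n(\ov\Q_\ell)$. The following statement collects the work of many authors; see \cite[Theorem 2.1.1]{BLGGT} and \cite{BC,Ca1,Ca2,Cl}.

\begin{theo}\label{gal}
With this notation:
\begin{enumerate}
\item If $\kappa=0$, then $\rho_{\ell,\iota}(\pi)$ preserves a non-degenerate symmetric form. If $\kappa=\frac12$, it preserves a non-degenerate alternating form up to the multiplier $\chi_\ell^{-1}$.
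\item It is de Rham at $\ell$. Its Hodge--Tate weights are the entries of the infinitesimal character increased by $\kappa$.
\item For every prime $v$, including $v=\ell$, the representation $\pi_v$ is tempered and
\[
\iota\WD_v(\rho_{\ell,\iota}(\pi))^{F\text{-}ss}\cong\rec(\pi_v)\otimes|\cdot|^{-\kappa}.
\]
\item The coefficients of the Frobenius polynomials at the unramified primes generate a number field in $\C$.
\end{enumerate}
\end{theo}

From now on $\kappa=\frac12$ in type $C$, and $\kappa=0$ in types $B$ and $D$.

\section{Tame inertia weights}

Let $\cK/\Q_\ell$ be a finite extension. A \emph{tame generator} is an element $\gamma$ of the inertia group of $\cK$, of pro-order prime to $\ell$, which topologically generates the tame quotient. If $\psi_f$ is the fundamental character of niveau $f$, then $b/(\ell^f-1)\mapsto\psi_f(\gamma)^b$ defines an isomorphism
\[
\be:\Z_{(\ell)}/\Z\longrightarrow\ov\F_\ell^\times .
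\]

\begin{lemm}\label{small}
Let $\rho:G_\cK\to\GL_n(\ov\Q_\ell)$ be semistable, with Hodge--Tate weights in an interval of length $k$. Let $e'$ be the ramification index of $\cK$, and assume $\ell>ne'k+1$. Then no quotient of two eigenvalues of $\ov\rho(\gamma)$ has order between $2$ and $n$.
\end{lemm}

\begin{proof}
We use Caruso's theorem on tame inertia weights \cite{Car} (see also \cite[Theorem 1.5]{Oz}). It says that, after a cyclotomic twist, the characters of inertia in $\ov\rho$ have the form $\psi_f^{b_0+b_1\ell+\dots+b_{f-1}\ell^{f-1}}$ with $0\leq b_i\leq e'k$. So the eigenvalues are of the form $\be(x)$ with $0\leq x\leq e'k/(\ell-1)<1/n$. But an element of $\Q/\Z$ of order between $2$ and $n$ is at distance at least $1/n$ from $0$.
\end{proof}

\begin{lemm}\label{fl}
In type $B$ or $D$, let $\rho:G_{\Q_\ell}\to\SO_n(\ov\Q_\ell)$ be crystalline with Hodge--Tate weights $\pm h_1,\dots,\pm h_m$, and $0$ if $n$ is odd. Assume that $h_1>\dots>h_m>0$, that $\sum h_i$ is even and that $\ell>4h_1+1$. Put $g=\ov\rho(\gamma)$. Then the characteristic polynomial of $g$ has coefficients in $\F_\ell$ and differs from that of $-g$. Moreover $\det((1+g)/2)\in\F_\ell^{\times2}$.
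\end{lemm}

\begin{proof}
By Fontaine--Laffaille theory \cite{FL}, the characters of inertia in $\ov\rho$ fall into Frobenius orbits of characters $\psi_f^{b_0+\dots+b_{f-1}\ell^{f-1}}$, and the digits $b_i$ of all the orbits together are the Hodge--Tate weights. Hence the eigenvalues of $g$ are the $\be(x)$, with $x$ in a set $X\subset\Z_{(\ell)}$ of $n$ numbers satisfying $|x|\leq h_1/(\ell-1)<1/4$. Moreover
\[
\ell x=h(x)+x',
\]
where $x\mapsto x'$ permutes $X$ and $h(x)$ runs through the Hodge--Tate weights. Since $-1=\be(1/2)$, the assertions on the characteristic polynomial follow.

As $g$ is orthogonal, $X=-X$. As $h(x)$ is the integer nearest to $\ell x$, both $h$ and $x\mapsto x'$ commute with negation. Put
\[
y=\prod_{h(x)>0}\big(\be(x/2)+\be(-x/2)\big)\neq0 .
\]
Then $\det((1+g)/2)=(y/2^m)^2$. The $\ell$-th power of the factor indexed by $x$ is $(-1)^{h(x)}(\be(x'/2)+\be(-x'/2))$. Therefore $y^\ell=(-1)^{\sum h_i}y=y$.
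\end{proof}

\section{Representations of Coxeter type}

We first explain why maximally induced representations cannot be used in type $D$.

\begin{rema}\label{otype}
Suppose that $\rho:G_\Q\to\GO_{2m}(\ov\Q_\ell)$ is maximally induced at $q\neq\ell$ of order $p$, in the sense of \cite{Ze1}. A generator of $\rho(I_q)$ is then an isometry with distinct eigenvalues $\zeta_p^{q^i}$, $i\in\Z/2m\Z$. The corresponding eigenlines $V_i$ and $V_{i+m}$ are in duality, and Frobenius shifts the index by one. So Frobenius moves the maximal isotropic subspace $V_0+\dots+V_{m-1}$ to one which meets it in codimension one. It therefore lies outside $\GSO_{2m}$; compare the determinant recorded in \cite[\S3]{KLS2}.

Thus $q$ is inert in the quadratic field cut out by $\GO_{2m}/\GSO_{2m}$. Under the hypotheses of \cite[Theorem 6.4]{Ze1} (take $\ell=3$) or of \cite[Theorem 4.1]{Ze3}, this is one of the fields in which the maximally induced prime is required to split.
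\end{rema}

\begin{defi}\label{adm}
An element $u\in T(\C)$ of finite odd order is \emph{generic} if it satisfies the following conditions.
\begin{enumerate}
\item $\mu(u)\neq1$ for every non-zero $\mu\in\Z^m$ with all $|\mu_i|\leq B_0$.
\item If $m=2$, the order of $u$ is divisible by a prime $p$ such that the order of $2$ modulo $p$ is a multiple of $8$.
\item In type $D$, the group $\langle u\rangle$ contains an element $(1,\dots,1,\xi)$ with $\xi\neq1$. If moreover $m$ is even, it also contains an element $(\eta^{\nu_1},\dots,\eta^{\nu_m})$ with $\eta\neq1$, where $\nu_i=(-1)^{i-1}$ for $i<m$ and $\nu_m=1$.
\end{enumerate}
Let $M>n$. An element $t\in T(\C)$ of finite order $e$ is \emph{$M$-admissible} if all prime factors of $e$ exceed $M$, if $w(t)\in\langle t\rangle$, and if $\langle t\rangle$ contains two generic elements of coprime orders.
\end{defi}

Since $B_0\geq2$, generic elements and admissible elements have $n$ distinct eigenvalues. Through any $\iota$ we regard $\langle t\rangle$ as a subgroup of $T(\ov\Z_\ell)$; this subgroup does not depend on $\iota$.

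\begin{lemm}\label{exist}
For every $M>n$ there is an $M$-admissible element. Its order can be taken divisible by any given prime $p_0>M$ with $p_0\equiv1\bmod2d$.
\end{lemm}

\begin{proof}
Call an element $u$ of finite order stable if $w(u)\in\langle u\rangle$. A product of stable elements of pairwise coprime orders is stable, and each factor is a power of the product. If $\zeta$ is a root of unity with $\zeta^{a^d+1}=1$, put
\[
u(\zeta,a)=(\zeta,\zeta^a,\dots,\zeta^{a^{d-1}}),\qquad\text{followed by $1$ in type }D.
\]
This element is stable, because $w$ raises it to the power $a$.

We claim that for every $X>2B_0+1$ there is a stable generic element whose order has no prime factor $\leq X$. Take $a=X!$ and $\zeta$ of order $a^d+1$. If $|\mu_i|\leq B_0$ and $(\mu_1,\dots,\mu_d)\neq0$, then $0<|\sum_{i\leq d}\mu_ia^{i-1}|<a^d$. So $\mu(u(\zeta,a))\neq1$.

If $m=2$, multiply by $u(\zeta_p,b)$, where $p$ is a large prime factor of a Fermat number and $b$ has order $4$ modulo $p$. In type $D$, multiply by the elements in condition iii), with $\xi$ and $\eta$ of distinct large prime orders. They are inverted by $w$, and the first one gives condition i) for the remaining $\mu$. This proves the claim.

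Now apply the claim twice, with increasing $X>M$, to obtain two stable generic elements of coprime orders, and take their product. If $p_0$ is given, take $X>p_0$ and multiply also by $u(\zeta_{p_0},b)$, with $b$ of order $2d$ modulo $p_0$.
\end{proof}

\begin{defi}
A representation $\rho:G_\Q\to\GL_n(\ov\Q_\ell)$ is \emph{of Coxeter type $t$ at $q$} if $t^q=w(t)$, the monodromy operator of $\WD_q(\rho)$ is zero, and the image of $I_q$ in $\WD_q(\rho)$ is conjugate in $\GL_n$ to $\langle t\rangle$. We allow $q=\ell$.
\end{defi}

\section{Study of the images I (large image)}\label{sec:large}

For $M>n$, let $L_0$ be the compositum of the number fields of degree at most $n!$ which are unramified at all primes greater than $M$. It is a number field by the Hermite--Minkowski theorem.

\begin{lemm}\label{primes}
Let $t$ be $M$-admissible of order $e$. Let $\cQ(M,t)$ be the set of primes $q>eM$ which split completely in $L_0$ and satisfy $t^q=w(t)$. Then $\cQ(M,t)$ has positive density.
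\end{lemm}

\begin{proof}
The last condition prescribes an invertible class for $q$ modulo $e$. The fields $\Q(\zeta_e)$ and $L_0$ have no ramified prime in common, so they are linearly disjoint. Apply Chebotarev's theorem.
\end{proof}

\begin{theo}\label{crit}
Let $k\geq1$ and $M\geq nk+1$. Let $t$ be $M$-admissible, and let $Q$ be a non-empty finite subset of $\cQ(M,t)$. Let $\ell$ be any prime with $Q\neq\{\ell\}$. Let $\rho$ be a continuous representation of $G_\Q$ with values in $\GSp_n(\ov\Q_\ell)$ in type $C$, and in $\GO_n(\ov\Q_\ell)$ in types $B$ and $D$. Assume that:
\begin{enumerate}
\item $\rho$ is de Rham at $\ell$, with Hodge--Tate weights in an interval of length $k$;
\item $\rho$ is unramified (crystalline if $v=\ell$) at every prime $v>M$ outside $Q$;
\item $\rho$ is of Coxeter type $t$ at every prime of $Q$.
\end{enumerate}
Then, for some finite field $\F=\F_{\ell^s}$, the image of $\ov\rho$ has a normal subgroup conjugate to $\Omega_n(\F)$, $\Sp_n(\F)$ or $\Omega^\pm_n(\F)$, in type $B$, $C$ or $D$ respectively. In type $D$ with $m$ even the sign is $+$.
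\end{theo}

The proof occupies the rest of this section.

\subsection{The local subgroup}

Let $K$ be the fixed field of $\rho^{-1}(\widetilde G)$. It is $\Q$, or possibly a quadratic field in type $D$. After conjugation, $\rho(G_K)\subset\widetilde G(\ov\Z_\ell)$ by \cite[Theorem 4.8]{BHKT}. Let $\varrho:G_K\to\widetilde G(\ov\F_\ell)$ be the reduction, and let $\Gamma$ be its image in $\bG$.

Choose $q\in Q$ different from $\ell$. The group $\rho(I_q)$ has order $e$, which is prime to $2n$, and its elements have determinant $1$. Hence they have multiplier $1$ and lie in $G$. One of the two generic elements in $\langle t\rangle$ has order prime to $\ell$; let $x\in T(\ov\F_\ell)$ be its reduction. Reduction is injective on roots of unity of order prime to $\ell$, so $x$ still satisfies the conditions of Definition \ref{adm}.

Semisimple elements of $G(\ov\F_\ell)$ with the same eigenvalues are conjugate under the full isometry group. So we may assume $x\in\varrho(I_q)$. We also write $x$ for its image in $\Gamma$.

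\subsection{Proper algebraic subgroups}

Let $U'$ be a $\Gamma$-stable subspace of $U\otimes\ov\F_\ell$, and let $H\supseteq\Gamma$ be its stabilizer in $\bG$. We show that $H=\bG$. By condition i) of Definition \ref{adm}, the eigenspaces of $x$ on $U\otimes\ov\F_\ell$ are the weight spaces of $\bT$. As $U'$ is $x$-stable, it is $\bT$-stable, and $H\supseteq\bT$.

Let $L/K$ be the extension cut out by $G_K\to H/H^0$. By Lemma \ref{cox} i), $[L:\Q]$ divides $2^mm!$ and hence $n!$. We claim that $L/\Q$ is unramified at every prime $v>M$. For $v\neq\ell$ this is clear, since $\rho(I_v)$ has order $1$ or $e$, and $e$ is prime to $n!$.

Suppose $v=\ell>M$, and let $I$ be any inertia group at $\ell$. Then $\rho$ becomes semistable over an extension $\cK/\Q_\ell$ of ramification index $e'$, where $e'=e$ if $\ell\in Q$ and $e'=1$ otherwise. In both cases $\ell>e'M\geq ne'k+1$, so Lemma \ref{small} applies to a tame generator $\gamma\in I$ for $\cK$. An element of $\GO_{2m}\setminus\GSO_{2m}$ has two eigenvalues with quotient $-1$, so $\gamma\in G_K$. Lemma \ref{cox} ii) then gives $\gamma\in G_L$. The element $\gamma$ and wild inertia generate a normal subgroup of $I$ of index $e'$. Since $\Gal(K/\Q)$ and $\Gal(L/K)$ have order prime to $\ell e'$, we obtain $I\subset G_K$ and then $I\subset G_L$. This proves the claim.

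Hence $L\subseteq L_0$, and $q$ splits completely in $L$. An arithmetic Frobenius element $\phi$ at $q$ therefore lies in $G_L$, so its image lies in $H^0$. By the tame relation,
\[
\varrho(\phi)\,x\,\varrho(\phi)^{-1}=x^q=w(x).
\]
Since $x$ has distinct eigenvalues, $\varrho(\phi)$ differs from a representative of $w$ by a diagonal matrix. Its image in $\bG$ is thus a representative of $w$, and Lemma \ref{cox} iii) gives $H=\bG$.

By Theorem \ref{lp} there is a Frobenius map $F$ with
\begin{equation}\label{sand}
[\bG^F,\bG^F]\subseteq\Gamma\subseteq\bG^F .
\end{equation}

\subsection{Twisted forms}\label{sec:twist}

The Suzuki groups can only arise for $m=\ell=2$, and we exclude them as in \cite{DZ}. They have order $2^{2f}(2^f-1)(2^{2f}+1)$ with $f$ odd. This is not divisible by the prime $p$ of condition ii) of Definition \ref{adm}.

The map $F$ fixes the regular element $x$, so it preserves $\bT$. By the classification of Frobenius maps \cite[\S11]{St}, it acts on $X^*(\bT)$ as $\ell^sA$, with $s\geq1$ and $A\in\Aut(\Phi)$. For every root $\alpha$ we have $\alpha(x)=(A\alpha)(x)^{\ell^s}$. So $A$ preserves the set of roots which are trivial on any given power of $x$.

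In types $B$ and $C$ we have $\Aut(\Phi)=W$. In type $D$, the roots trivial on $(1,\dots,1,\xi)$ span $\varepsilon_m^\perp$, so $A\varepsilon_m=\pm\varepsilon_m$. As $A$ normalizes $W$, it permutes the vectors $\pm\varepsilon_i$. This excludes triality. If $m$ is even, the roots trivial on $(\eta^{\nu_i})_i$ span $\nu^\perp$, so $A\nu=\pm\nu$. The product of the coordinates is the same for $\nu$ and $-\nu$. Hence $A$ changes an even number of signs, and $A\in W$.

By the isogeny theorem and Lang's theorem, we may conjugate $\varrho$ so that \emph{$F$ is the standard map which raises matrix entries to the power $\ell^s$}. The only alternative, in type $D$ with $m$ odd, is the composite of this map with conjugation by a reflection defined over $\F_\ell$.

\subsection{Conclusion}

Put $\F=\F_{\ell^s}$. The order of $\Gamma$ has a prime factor greater than $n+1$. So $|\F|>3$ if $m=1$, and $|\F|>2$ if $m=2$. Thus $[\bG^F,\bG^F]$ is simple, and it is the projective image of a perfect group $S$ conjugate to $\Omega_n(\F)$, $\Sp_n(\F)$ or $\Omega_n^\pm(\F)$. The minus sign is possible only for $m$ odd.

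By \eqref{sand}, $S$ is the last term of the derived series of $\varrho(G_K)$. Except in type $B$ with $\ell=2$, it follows that $\varrho$ is irreducible. Then $\varrho\cong\ov\rho|_{G_K}$, and $S$ is normal in $\ov\rho(G_\Q)$. In the remaining case $K=\Q$ and $\ov\rho$ is the semi-simplification of $\varrho$. Theorem \ref{crit} is proved. \qed

\section{Existence of compatible systems without exceptional primes}

Let $G^*$ be $\Sp_{2m}$, $\SO_{2m+1}$ or $\SO_{2m}$ in type $B$, $C$ or $D$ respectively, so that its dual group is $G$. We take $G^*$ split over $\Z$, with one exception: in type $D$ with $m$ odd we take the quasi-split form over $\Z[1/3]$ attached to $\Q(\sqrt{-3})$. Then $G^*(\R)$ has discrete series. Let $Z\subseteq\{\pm1\}$ be the centre of $G^*(\Q)$. We fix three kinds of local data.

\emph{The weight.} Let $\tau_\infty$ be a discrete series representation of $G^*(\R)$ with infinitesimal character $(h_1,\dots,h_m)$, where $h_i\in\kappa+\Z$. We take $h_m$ and the differences $h_i-h_{i+1}$ to be at least $2$, and so large that $\tau_\infty$ is integrable \cite{HS}. Let $\omega$ be its character on $Z$. If $Z\neq1$, then $\omega(-1)$ changes when $h_1$ is replaced by $h_1+1$, so both signs are available. Put $k=2h_1$.

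\emph{The auxiliary primes.} Let $R$ be a finite set of primes, which contains $3$ if $G^*$ is not split. For $r\in R$ fix a discrete series representation of a Levi subgroup of $G^*(\Q_r)$. Let $\cU_r$ be the set of irreducible constituents of the representations parabolically induced from its unitary unramified twists. By the Plancherel theorem \cite{Wa}, $\cU_r$ is open in the tempered dual. Its members have a common character $\omega_r$ on $Z$, and we assume
\begin{equation}\label{sign}
\prod_{r\in R}\omega_r=\omega .
\end{equation}

\emph{The primes of Coxeter type.} Fix $M\geq nk+1$ greater than the primes in $R$, and an $M$-admissible element $t$ of order $e$. For $q\in\cQ(M,t)$ the group $G^*$ is split over $\Q_q$, because $\Q(\sqrt{-3})\subset L_0$. Identify the $e$-th roots of unity in $\C$ and in $\ov\F_q$. As $t^q=w(t)$, the element $t$ defines a semisimple class in $G(\F_q)$, whose centralizer is the anisotropic torus of type $w$.

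The corresponding Deligne--Lusztig character is, up to sign, the character $\Theta_q$ of an irreducible cuspidal representation of $G^*(\F_q)$ \cite{DL}. Its degree is asymptotic to $q^{|\Phi|/2}$. The group $Z$ acts trivially on it, because $e$ is odd. Inflation to $G^*(\Z_q)$ and compact induction give an irreducible supercuspidal representation $\tau_q$ of $G^*(\Q_q)$.

The parameter of $\tau_q$ in Arthur's correspondence is computed by Lust and Stevens \cite[\S\S1 and 8]{LS}, using M\oe glin's description of Jordan blocks. For each irreducible factor $P\neq X\pm1$ of the characteristic polynomial of $t$ over $\F_q$, the parameter contains an irreducible tame representation of $W_{\Q_q}$ of dimension $\deg P$. On it a fixed generator of tame inertia has the roots of $P$ as eigenvalues. In type $B$ one character remains, and it is unramified because the determinant is trivial. Thus:
\begin{equation}\label{param}
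\text{the parameter of $\tau_q$ is trivial on $\SL_2$ and maps $I_q$ onto a conjugate of $\langle t\rangle$.}
\end{equation}

The next lemma is a weak form of Gluck's character bound \cite{Gl}. It allows us to keep the weight fixed while $q$ grows. A related phenomenon at a fixed prime is studied in \cite{KST}.

\begin{lemm}\label{ratio}
If $\gamma\in G^*(\Q)$ is not central, then $\Theta_q(\gamma)/\Theta_q(1)\to0$ as $q\to\infty$ in $\cQ(M,t)$.
\end{lemm}

\begin{proof}
Since $G^*$ is absolutely almost simple, the morphism $(g_1,\dots,g_j)\mapsto\prod g_i\gamma g_i^{-1}$ is dominant for some $j$. By Schur's lemma, $(\Theta_q(\gamma)/\Theta_q(1))^j$ is the average over $G^*(\F_q)^j$ of $\Theta_q(\prod g_i\gamma g_i^{-1})/\Theta_q(1)$. Apart from a proportion $O(1/q)$ of the tuples, the product $y$ is regular semisimple. In that case $|\Theta_q(y)|^2$ is at most the order of the centralizer of $y$, which is $O(q^m)$. As $\Theta_q(1)\gg q^m$, the average tends to $0$.
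\end{proof}

For a non-empty finite set $Q\subset\cQ(M,t)$, let $\mathcal A_Q$ be the set of cuspidal automorphic representations of $G^*(\A_\Q)$ which have the components $\tau_\infty$ and $\tau_q$ ($q\in Q$) fixed above, and are spherical outside $Q\cup R$.

\begin{lemm}\label{transfer}
Every $\tau\in\mathcal A_Q$ is tempered at all primes. It transfers to a self-dual cuspidal automorphic representation $\pi$ of $\GL_n(\A_\Q)$, unramified outside $Q\cup R$, such that $\rec(\pi_v)$ is the parameter of $\tau_v$ for every prime $v$. All the $\rho_{\ell,\iota}(\pi)$ satisfy hypotheses i)--iii) of Theorem \ref{crit}. In types $B$ and $D$ their determinant is trivial if $G^*$ is split, and is the character of $\Q(\sqrt{-3})$ otherwise.
\end{lemm}

\begin{proof}
By \cite[Theorems 1.5.1 and 1.5.2]{Ar}, $\tau$ has a global parameter $\boxplus_j\pi_j[d_j]$, with the $\pi_j$ self-dual and cuspidal. Each $\tau_v$ lies in the corresponding local packet, up to the outer automorphism in type $D$. The infinitesimal character of the parameter consists of the $\pm h_i$, and $0$ in type $B$ (see \cite[\S4.1]{Ta}). No two of these numbers differ by $1$, so all $d_j=1$.

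Theorem \ref{gal} now applies to each $\pi_j$. In particular the local parameters are tempered, and so are the $\tau_v$. Tempered packets are compatible with parabolic induction, so the parameter is unramified where $\tau_v$ is spherical.

The sum $\rho=\bigoplus_j\rho_{\ell,\iota}(\pi_j)$ is symplectic or orthogonal as required. It satisfies i)--iii) by Theorem \ref{gal} and \eqref{param}, and its determinant is read off from the local parameters. Theorem \ref{crit} with $\ell=3$ shows that $\rho$ is irreducible. So there is only one $\pi_j$.
\end{proof}

\begin{rema}
The results on which \cite{Ar} was conditional are reduced to the twisted weighted fundamental lemma in \cite{AGIKMS}. For that lemma see the recent preprint \cite{HD}.
\end{rema}

\begin{theo}\label{glob}
There is a number $q_0$ such that, for every finite $Q\subset\cQ(M,t)$ with $\max Q>q_0$, some $\tau\in\mathcal A_Q$ satisfies $\tau_r\in\cU_r$ for all $r\in R$.
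\end{theo}

\begin{proof}
Put $G^*_R=\prod_{r\in R}G^*(\Q_r)$. Let $f_R\in C_c^\infty(G^*_R)$ satisfy $f_R(zg)=\omega(z)f_R(g)$ for $z\in Z$. Let $f_\infty(g)=\langle\tau_\infty(g)\mathrm v,\mathrm v\rangle$, where $\mathrm v$ is a unit vector which is finite under a maximal compact subgroup. For $q\in Q$ let $f_q$ be $\Theta_q$ on $G^*(\Z_q)$ and $0$ elsewhere. At the other primes $v\notin R$ let $f_v$ be the characteristic function of $G^*(\Z_v)$. Give all these compact groups volume $1$, and let $f$ be the product of the local functions.

As $f_\infty$ is integrable, the Poincar\'e series
\[
P_Q(g)=\sum_{\gamma\in G^*(\Q)}f(\gamma g)
\]
converges absolutely, and the sum of the absolute values is bounded (\cite[Theorem 9.1]{Bo}; see also \cite[\S4]{KLS1}). It is cuspidal because $f_q$ is a sum of supercuspidal matrix coefficients. If $P_Q$ is not orthogonal to a cuspidal representation $\tau$, unfolding gives $\tau(\ov f)\neq0$. Schur orthogonality and Frobenius reciprocity then show that $\tau\in\mathcal A_Q$.

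Let $y\in G^*_R$. Unfolding again, and using Schur orthogonality at $\infty$ and at the primes in $Q$, we find
\[
\langle P_Q(\,\cdot\,y),P_Q\rangle=\|f_\infty\|_2^2\sum_{\gamma}f_\infty(\gamma)\prod_{q\in Q}\frac{\Theta_q(\gamma)}{\Theta_q(1)}\int_{G^*_R}f_R(\gamma gy)\ov{f_R(g)}\,dg ,
\]
where $\gamma$ runs through the elements of $G^*(\Q)$ which are integral outside $R$. The integral is bounded, and it vanishes unless $\gamma$ lies in a compact subset of $G^*_R$. So only finitely many cosets of an arithmetic group contribute. On these $\sum|f_\infty(\gamma)|$ converges, which gives a majorant independent of $Q$. By Lemma \ref{ratio} and dominated convergence, only the central terms survive as $\max Q\to\infty$:
\begin{equation}\label{lim}
\langle P_Q(\,\cdot\,y),P_Q\rangle\longrightarrow|Z|\,\|f_\infty\|_2^2\,\langle f_R(\,\cdot\,y),f_R\rangle .
\end{equation}
If $R$ is empty, this shows that $P_Q\neq0$ for $\max Q$ large, and we are done.

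In general, the convergence in \eqref{lim} is uniform on compact sets, since all these functions of $y$ are invariant under a fixed open subgroup. Suppose that the theorem fails for a sequence $Q_i$ with $\max Q_i\to\infty$. By \eqref{lim}, the $\omega$-part of $L^2(G^*_R)$ is weakly contained in the set $\Sigma$ of the components $\tau_R$, for $\tau\in\bigcup_i\mathcal A_{Q_i}$. By \eqref{sign}, every member of $\prod_r\cU_r$ then lies in the closure of $\Sigma$. But $\Sigma$ consists of tempered representations by Lemma \ref{transfer}, and $\prod_r\cU_r$ is open in the tempered dual. So $\Sigma$ meets $\prod_r\cU_r$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $G$ be $\Sp_n$ with $n\geq2$ even, or $\SO_n$ with $n\geq3$, $n\neq4$. There are a weight and a set of primes $\cQ$ of positive density with the following property. For every non-empty finite $Q\subset\cQ$ there is a RAESDC automorphic representation of $\GL_n(\A_\Q)$ of that weight such that:
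\begin{enumerate}
\item it is ramified exactly at the primes of $Q$, and also at $3$ if $G=\SO_n$ with $n\equiv2\bmod4$;
\item its compatible system is symplectic or orthogonal according to $G$;
\item $\ov\rho_{\ell,\iota}$ has large image for every prime $\ell$ with $Q\neq\{\ell\}$ and every $\iota$.
\end{enumerate}
In particular, if $|Q|\geq2$ there is no exceptional prime.
\end{theo}

\begin{proof}
Take $\tau_\infty$ with $\omega=1$. Take $R=\emptyset$ if $G^*$ is split. Otherwise take $R=\{3\}$, with $\cU_3$ defined by the trivial character of a minimal Levi subgroup. Choose $t$ by Lemma \ref{exist}, and let $\cQ$ be the set of primes $q>q_0$ in $\cQ(M,t)$. The result follows from Lemma \ref{primes}, Theorem \ref{glob}, Lemma \ref{transfer} and Theorem \ref{crit}.
\end{proof}

\section{Study of the images II (the simple groups)}

Large image determines only the socle of the projective image. With one auxiliary prime we can make the projective image itself simple.

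\begin{theo}\label{igp}
Let $X_n$ be $\PSp_n$ with $n\geq2$ even, $\Omega_n$ with $n\geq3$ odd, or $\POM^+_n$ with $4\mid n$ and $n\geq8$. Let $s_0\geq1$.
\begin{enumerate}
\item For every prime $\ell$ there is a multiple $s$ of $s_0$ such that $X_n(\F_{\ell^s})$ is a Galois group over $\Q$.
\item In the two orthogonal cases, $X_n(\F_{\ell^{s_0}})$ is a Galois group over $\Q$ for all $\ell$ in a set of primes of positive density.
\end{enumerate}
The extensions are unramified outside $\infty$, $\ell$ and two other primes.
\end{theo}

In these cases $G^*$ is split. We will apply Theorem \ref{glob} with $Q=\{q\}$, $q\neq\ell$, and put $\rho=\rho_{\ell,\iota}(\pi)$. We keep the notation $\varrho$, $\Gamma$, $F$, $\F=\F_{\ell^s}$ of Section \ref{sec:large}. Here $K=\Q$ by Lemma \ref{transfer}, and $F$ is standard by \S\ref{sec:twist}. By \eqref{sand},
\begin{equation}\label{beta}
F(\varrho(g))=\beta(g)\varrho(g)
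\end{equation}
for a character $\beta$ of $G_\Q$. The multiplier of $\varrho$ takes values in $\F_\ell$, so $\beta^2=1$. In type $B$, taking determinants gives $\beta=1$.

If $\beta=1$, then $\varrho$ takes values in $\GSp_n(\F)$ or in the split group $\SO_n(\F)$. In the second case, for $\ell$ odd, we obtain another quadratic character $\mathrm{sp}\circ\varrho$. If it is also trivial, then $\Gamma=X_n(\F)$. Both characters are unramified outside $R\cup\{\ell\}$, because $e$ is odd.

\subsection{Fixed characteristic}\label{sec:vert}

We first arrange that $2s_0\mid s$. Once $M\geq\ell$ is fixed, Zsigmondy's theorem gives a prime $p_0>M$ such that the order of $\ell$ modulo $p_0$ is divisible by $4s_0m!$. Choose $t$ with $p_0\mid e$, by Lemma \ref{exist}. Then $p_0$ divides $|\bG^F|$, hence divides $\ell^{2is}-1$ for some $i\leq m$. So $2s_0\mid s$.

If $\ell=2$, the group $\bG^F$ is simple, and we conclude with $R=\emptyset$ and $\omega=1$. Let $\ell$ be odd. We take $R=\{r\}$ with $r$ a non-residue modulo $\ell$. A quadratic character of $G_\Q$ which is unramified outside $\{\ell,r,\infty\}$ and trivial on $G_{\Q_r}$ is then trivial. This device was used in \cite{KLS2} with $r=2$, which explains the congruence on $\ell$ there.

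Fix $b$ with $2^b>8\ell^4$. For a parameter $\delta$, write $\ov\delta$ for the semi-simplified reduction of the underlying representation of the Weil group, extended to $G_{\Q_r}$.

\begin{lemm}\label{delta}
There are a prime $r$, equal to $2$ or congruent to $1$ modulo $2^{b+m}$, and a tempered parameter $\delta:W_{\Q_r}\times\SL_2(\C)\to\SL_2(\C)$ such that:
\begin{enumerate}
\item $r$ is a non-residue modulo $\ell$, and $\Sym^2\delta$ is irreducible;
\item $y=\tr\ov\delta$ takes values in $\F_{\ell^2}$, and vanishes on a subset of $G_{\Q_r}$ of measure at most $3/8$;
\item the eigenvalues of the elements of $\ov\delta(I_r)$ have order dividing $24$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\ell\geq5$, let $r\equiv1\bmod2^{b+m}$ be a primitive root modulo $\ell$, and let $\delta$ be the Steinberg parameter. Then $\ov\delta=|\cdot|^{1/2}\oplus|\cdot|^{-1/2}$. Its trace vanishes where $|\cdot|\equiv-1\bmod\ell$, which is a set of measure $1/(\ell-1)$.

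If $\ell=3$, let $r=2$. There are elliptic curves over $\Q_2$ on whose Tate module inertia acts through $\SL_2(\F_3)$ \cite{Kr}. Twist the associated representation of the Weil group to have determinant $1$. Its image is binary tetrahedral or binary octahedral. The traces lie in $\{0,\pm1,\pm2,\pm\sqrt2\}$, and the proportion of elements of trace $0$ is $6/24$ or $18/48$.
\end{proof}

By the choice of $r$, there are $\gamma\in I_r$ and unitary characters $\chi_1,\dots,\chi_m$ of $W_{\Q_r}$ such that $\chi_i(\gamma)$ has order $2^{b+i}$. Consider the $n$-dimensional parameter $\phi_0\oplus\phi_1\oplus\dots\oplus\phi_j$ given by the following table.
\[
\begin{array}{l|c|c|c}
 & \phi_0 & \phi_i\ (1\leq i\leq j) & \text{Levi subgroup of }G^*\\ \hline
\text{type }C & \delta & \chi_i\oplus\chi_i^{-1} & \GL_1^j\times\SO_3\\
\text{type }B,\ n\equiv1\bmod4 & 1 & \delta\otimes(\chi_i\oplus\chi_i^{-1}) & \GL_2^j\\
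\text{type }B,\ n\equiv3\bmod4 & \Sym^2\delta & \delta\otimes(\chi_i\oplus\chi_i^{-1}) & \GL_2^j\times\Sp_2\\
\text{type }D & \Sym^2\delta\oplus1 & \delta\otimes(\chi_i\oplus\chi_i^{-1}) & \GL_2^j\times\SO_4
\end{array}
\]
It comes from a discrete parameter of the indicated Levi subgroup. A member of that discrete packet defines $\cU_r$, and we choose $\tau_\infty$ so that \eqref{sign} holds. We then choose $M$, $p_0$, $t$ and $q$, in this order.

The parameter of $\pi_r$ has the same shape, with the $\chi_i$ replaced by unramified twists, for which we keep the same names. So the semi-simplification of $\varrho|_{G_{\Q_r}}$ is $V_0\oplus\dots\oplus V_j$, where $V_i$ is the reduction of $\phi_i\otimes|\cdot|^{-\kappa}$. The eigenvalues of $\gamma^{24}$ are $1$ on $V_0$, and have order $2^{b+i-3}>1$ on $V_i$ for $i\geq1$. These orders are changed neither by $F$ nor by a quadratic twist. So \eqref{beta} gives
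\begin{equation}\label{blocks}
F(V_i)\cong V_i\otimes\beta\qquad(0\leq i\leq j).
\end{equation}

In types $C$ and $D$ the trace of $V_0$ is $y|\cdot|^{-1/2}$ and $y^2$ respectively. It lies in $\F_{\ell^2}\subseteq\F$. Hence $\beta(g)=1$ whenever $y(g)\neq0$, which holds on more than half of $G_{\Q_r}$. So $\beta$ is trivial on $G_{\Q_r}$, and $\beta=1$. In type $C$ the multiplier of $\varrho$ lies in $\F_\ell^\times\subset\F^{\times2}$, and we conclude that $\Gamma=\PSp_n(\F)$.

In types $B$ and $D$ it remains to treat the spinor norm. Let $g\in G_{\Q_r}$ with $y=y(g)\neq0$, and put $z_i=\ov\chi_i(g)+\ov\chi_i(g)^{-1}$. By \eqref{blocks}, the trace $yz_i$ of $g$ on $V_i$ lies in $\F$, so $z_i\in\F$. A computation with the eigenvalues gives
\[
\det\Big(\frac{1+g}2\,\Big|\,V_i\Big)=\Big(\frac{y+z_i}4\Big)^2\quad(i\geq1),\qquad
\det\Big(\frac{1+g}2\,\Big|\,V_0\Big)=1\ \text{ or }\ \Big(\frac y2\Big)^2 .
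\]
By \eqref{zass}, $\varrho(g)$ has trivial spinor norm unless some $y+z_i$ vanishes.

If $y+z_i=0$, then $\ov\chi_i(g)\in\F_{\ell^4}$. The character $\ov\chi_i$ takes at least $2^{b+i}$ values, all equally often, so this happens on a set of measure at most $\ell^42^{-b-i}$. Altogether we have discarded a set of measure less than $3/8+1/8$. So $\mathrm{sp}\circ\varrho$ is trivial on $G_{\Q_r}$, and hence on $G_\Q$. This proves part i).

\subsection{Fixed exponent}

Choose $\tau_\infty$ with $\sum h_i$ even, and put $R=\{5\}$. Define $\cU_5$ by the character $(\chi,1,\dots,1)$ of the split torus, where $\chi|_{\Z_5^\times}$ is trivial if $\omega=1$ and has order $4$ otherwise. Then \eqref{sign} holds. Choose $t$ of order divisible by a prime $p_0\equiv1\bmod s_0n!$. Fix $q$ and $\pi$ as provided by Theorem \ref{glob} and Lemma \ref{transfer}.

Let $\ell\equiv1\bmod8$ be large. If $\varrho(I_5)$ is not trivial, it is generated by an element $g$ with eigenvalues $\pm\sqrt{-1},1,\dots,1$. The characteristic polynomial of $g$ is defined over $\F_\ell$ and differs from that of $-g$. Moreover $\det((1+g)/2)=1/2$ is a square in $\F_\ell$. By Lemma \ref{fl}, the image of a tame generator at $\ell$ has the same three properties. By \eqref{beta}, the first two show that $\beta$ is unramified at $5$ and $\ell$, so $\beta=1$. The third then shows in the same way that $\mathrm{sp}\circ\varrho=1$. Hence the image of $\varrho$ is exactly $\Omega_n(\F)$ or $\Omega_n^+(\F)$.

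We now identify $\F$. It is generated by the coefficients of the characteristic polynomials of $\varrho$. Indeed, the traces of the elements $(a^2,1,\dots,1)$, $a\in\F^\times$, take at least $(|\F|-1)/4>|\F|^{1/2}$ values. Let $E$ be the number field of Theorem \ref{gal} iv), and let $\lambda$ be the prime of $E$ defined by $\iota$. Finitely many coefficients of Frobenius polynomials generate $\mathcal O_E$ away from finitely many primes. So, by Chebotarev's theorem, $\F=\mathcal O_E/\lambda$ for $\ell$ large.

It remains to find primes $\lambda$ of degree $s_0$, which we do as in \cite{DW}. If $\sigma\in\Aut(\C/E)$, then $\rho_{\ell,\iota}(\pi)\cong\rho_{\ell,\sigma\iota}(\pi)$. By Theorem \ref{gal} iii) at $q$, the field $E$ therefore contains the coefficients of the characteristic polynomial of an element of order $p_0$ in $\langle t\rangle$. The stabilizer of this polynomial in $\Gal(\Q(\zeta_{p_0})/\Q)$ acts freely on the roots different from $1$, so it has order at most $n$. Hence $E$ contains the subfield $E_0\subset\Q(\zeta_{p_0})$ of degree $s_0$.

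Choose $\sigma\in G_\Q$ which fixes $\zeta_8$ and generates $\Gal(E_0/\Q)$. Its orbit through the inclusion $E\hookrightarrow\ov\Q$ has length $cs_0$ for some $c$. So $\sigma^c$ fixes $\zeta_8$ and has an orbit of length exactly $s_0$ on the embeddings of $E$. By Chebotarev's theorem, the primes $\ell\equiv1\bmod8$ which lie below a prime of $E$ of degree $s_0$ have positive density. This proves part ii). \qed

\begin{rema}
Two questions are left open. First, when $Q=\{q\}$, Theorem \ref{main} says nothing about $\ell=q$. Second, we do not realize the simple groups $\POM_n^-(\F_{\ell^s})$, nor $\POM_n^+(\F_{\ell^s})$ with $n\equiv2\bmod4$. For $n\equiv2\bmod4$, $n\geq6$, the construction of Theorem \ref{main} with $t$ chosen as in \S\ref{sec:vert} does give, for every $\ell$ and $s_0$, a Galois group over $\Q$ which is almost simple with socle $\POM^+_n(\F_{\ell^s})$ or $\POM^-_n(\F_{\ell^s})$, where $s_0\mid s$.
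\end{rema}

\begin{thebibliography}{AGIKMS}
\small
\bibitem[ADSW]{ADSW} S. Arias-de-Reyna, L. Dieulefait, S. W. Shin, G. Wiese, \emph{Compatible systems of symplectic Galois representations and the inverse Galois problem III}, arXiv:1308.2192.
\bibitem[ADW]{ADW} S. Arias-de-Reyna, L. Dieulefait, G. Wiese, \emph{Compatible systems of symplectic Galois representations and the inverse Galois problem II}, arXiv:1203.6552.
\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.
\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-packets of classical groups}, arXiv:2410.13504.
\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).
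\bibitem[BHKT]{BHKT} G. B\"ockle, M. Harris, C. Khare, J. Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. 223 (2019).
\bibitem[Bo]{Bo} A. Borel, \emph{Introduction to automorphic forms}, Proc. Sympos. Pure Math. 9, 1966.
\bibitem[Ca1]{Ca1} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem[Ca2]{Ca2} A. Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem[Car]{Car} X. Caruso, \emph{Repr\'esentations semi-stables de torsion dans le cas $er<p-1$}, J. Reine Angew. Math. 594 (2006).
\bibitem[Cl]{Cl} L. Clozel, \emph{Motifs et formes automorphes}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
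\bibitem[DW]{DW} L. Dieulefait, G. Wiese, \emph{On modular forms and the inverse Galois problem}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem[DZ]{DZ} L. Dieulefait, A. Zenteno, \emph{On the images of the Galois representations attached to generic automorphic representations of $\GSp(4)$}, arXiv:1605.08020.
\bibitem[FL]{FL} J.-M. Fontaine, G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'ENS 15 (1982).
\bibitem[Gl]{Gl} D. Gluck, \emph{Sharper character value estimates for groups of Lie type}, J. Algebra 174 (1995).
\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\bibitem[HS]{HS} H. Hecht, W. Schmid, \emph{On integrable representations of a semisimple Lie group}, Math. Ann. 220 (1976).
\bibitem[KLS1]{KLS1} C. Khare, M. Larsen, G. Savin, \emph{Functoriality and the inverse Galois problem}, Compos. Math. 144 (2008); corrected version, arXiv:math/0610860.
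\bibitem[KLS2]{KLS2} C. Khare, M. Larsen, G. Savin, \emph{Functoriality and the inverse Galois problem II: groups of type $B_n$ and $G_2$}, arXiv:0807.0861.
\bibitem[KW]{KW} C. Khare, J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009).
\bibitem[KST]{KST} J.-L. Kim, S. W. Shin, N. Templier, \emph{Asymptotic behavior of supercuspidal representations and Sato--Tate equidistribution for families}, Adv. Math. 362 (2020).
\bibitem[Kr]{Kr} A. Kraus, \emph{Sur le d\'efaut de semi-stabilit\'e des courbes elliptiques \`a r\'eduction additive}, Manuscripta Math. 69 (1990).
\bibitem[LP]{LP} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.
\bibitem[LS]{LS} J. Lust, S. Stevens, \emph{On depth zero L-packets for classical groups}, arXiv:1611.08421.
\bibitem[Oz]{Oz} Y. Ozeki, \emph{Non-existence of certain Galois representations with a uniform tame inertia weight}, arXiv:1003.5029.
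\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.
\bibitem[Ta]{Ta} O. Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'ENS 50 (2017).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Za]{Za} H. Zassenhaus, \emph{On the spinor norm}, Arch. Math. 13 (1962).
\bibitem[Ze1]{Ze1} A. Zenteno, \emph{On the images of the Galois representations attached to certain RAESDC automorphic representations of $\GL_n(\A_\Q)$}, arXiv:1706.04174.
\bibitem[Ze2]{Ze2} A. Zenteno, \emph{L\"ubeck's classification of representations of finite simple groups of Lie type and the inverse Galois problem for some orthogonal groups}, arXiv:1712.05528.
\bibitem[Ze3]{Ze3} A. Zenteno, \emph{Automorphic Galois representations and the inverse Galois problem for certain groups of type $D_m$}, arXiv:1911.02141.
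\bibitem[Zy]{Zy} D. Zywina, \emph{The inverse Galois problem for orthogonal groups}, arXiv:1409.1151.
\end{thebibliography}

\end{document}
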